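\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}

\numberwithin{equation}{subsection}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A Short Proof of the Subrepresentation Theorem]
{A Short Proof of the Subrepresentation Theorem for
$p$-adic Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The subrepresentation theorem of Kato and Takano for $p$-adic
symmetric spaces is proved without canonical liftings, constant
terms or restricted roots. The relative Cartan decomposition is
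not assumed. The form of it that is needed is derived in about a
page from the ordinary Cartan decomposition.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over a non-archimedean
local field of characteristic different from $2$, with an
involution $\sigma$. Write $H$ for the group of fixed points and
$Z$ for the maximal split central torus. A representation
$(\pi,V)$ of $G$ is {\it $H$-distinguished} if it carries a
non-zero $H$-invariant linear form $\lambda$. It is
{\it $H$-relatively cuspidal} if, in addition, the functions
$g\mapsto\langle\lambda,\pi(g)v\rangle$ have compact support
modulo $ZH$ for all such $\lambda$ and all $v\in V$. A parabolic
subgroup $P$ is {\it $\sigma$-split} if $\sigma(P)$ is opposite
to it. Our purpose is to give a short proof of the main theorem
of Kato and Takano \cite{KT}.

\begin{theoremA}[Theorem \ref{main}]
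Every irreducible admissible $H$-distinguished representation of
$G$ embeds in $\Ind_P^G(\rho)$ for some $\sigma$-split parabolic
subgroup $P$ and some irreducible $M\cap H$-relatively cuspidal
representation $\rho$ of $M=P\cap\sigma(P)$.
\end{theoremA}

For $G=G_1\times G_1$, with $\sigma$ exchanging the factors, this
is Jacquet's subrepresentation theorem.

The proof in \cite{KT} has two substantial ingredients. The first
is a canonical mapping
$$
r_P:(V^*)^H\to(V_P^*)^{M\cap H}
$$
to the invariant forms on the Jacquet module, together with its
asymptotic and transitivity properties. It is built from
Casselman's canonical liftings and a family of open compact
subgroups adapted to $\sigma$. It was found independently by
Lagier \cite{L} and generalized by Delorme \cite{D}. The second
is the relative Cartan decomposition of Benoist--Oh \cite{BO} and
Delorme--S\'echerre \cite{DS}. Its proofs combine the action of
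$\sigma$ on the Bruhat--Tits building with the structure and
finiteness theorems of Helminck and Wang. (For an approach by
compactifications, see \cite[\S13]{KK}.) Smith \cite{Sm} extended
Theorem A to distinction by a character, following the method of
\cite{KT}. We know of no earlier proof by an essentially
different route.

Neither ingredient is quoted here. In place of the second we
prove the following statement, in which a sequence $(s_n)$ in the
split center of $M$ is called {\it $P$-contracting} if
$\Ad(s_n)$ tends to $0$ on the Lie algebra of the unipotent
radical of $P$.

\begin{theoremB}[Theorem \ref{polar}]
Every sequence in $G$ has a subsequence of the form $h_ns_nk_n$,
where $h_n\in H$, the sequence $(k_n)$ converges, and $(s_n)$ is
$P$-contracting for a $\sigma$-split parabolic subgroup $P$,
possibly equal to $G$.
\end{theoremB}

This is a sequential form of the theorem of \cite{BO} and
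\cite{DS}, so our contribution is the proof. Given $(g_n)$, we
apply the ordinary Cartan decomposition to the involutions
$\theta_n=g_n^{-1}\sigma g_n$. This produces a parabolic
subgroup, and the relation $\theta_n^2=e$ forces a conjugate of
it to be $\sigma$-split.

The first ingredient can be dropped. If a function
$\langle\lambda,\pi(\cdot)v\rangle$ is not compactly supported
modulo $ZH$, Theorem B gives a proper $P$, a $P$-contracting
sequence $(s_n)$ and a vector $w$ with
$\langle\lambda,\pi(s_n)w\rangle\ne0$ for all $n$. The germ of
this sequence at infinity depends only on the image of $w$ in
$V_P$, and it is unchanged by $M\cap H$. Hence $V_P$ is
distinguished. We then take $P$ minimal such that $V_P$ has
{\it some} non-zero invariant form. With this choice no canonical
form has to be constructed, and no induction on the rank is
needed.

Several ideas are borrowed. The unitarity argument of Proposition
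\ref{quotient} is that of \cite[1.10, 1.11]{KT}, somewhat
shortened. The extraction in Lemma \ref{cartan} is familiar from
proofs of the Howe--Moore theorem. Square roots serve in
\cite[4.4, 4.5]{KT} much as they do in Lemma \ref{root}, and a
limit of conjugate involutions occurs, for another purpose, in
\cite[Lemma 4.7]{BO}. Lemma \ref{wave} is the wavefront argument
of Eskin and McMullen \cite{EM}; compare \cite[4.6, 5.3]{KT}.
Mapping a Jacquet module to a space of germs goes back at least
to Casselman and Shalika \cite{CS}.

Sections \ref{S1} and \ref{S2} fix notation, state the standard
facts that we assume, and prove two preliminary results. Theorem
B is proved in section \ref{S3} and applied to Jacquet modules in
section \ref{S4}. Theorem A follows in section \ref{S5}. Section
\ref{S6} is a supplement, not used for Theorem A. It recovers the
mapping $r_P$ and the other main result of \cite{KT}, the
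criterion for relative cuspidality. The assumption of odd
residual characteristic made in \cite{KT} is not needed anywhere.

\section{Relatively cuspidal quotients}\label{S1}

In this section we recall the definitions and show that relative
cuspidality passes to a suitable irreducible quotient.

\subsection{}\label{notation}
Let $F$ be a non-archimedean local field of characteristic
different from $2$, with a prime element $\varpi$. Let
$\mathbf G$ be a connected reductive $F$-group and $\sigma$ an
$F$-automorphism with $\sigma^2=1$. Let $\mathbf H$ be its fixed
point group and $\mathbf Z$ the maximal $F$-split central torus
of $\mathbf G$. Groups of $F$-points are written $G$, $H$, $Z$,
and their Lie algebras are denoted by German letters. Tori and
parabolic subgroups are defined over $F$, and we refer to them
through their $F$-points. A set is {\it bounded} if its closure
is compact. We use the inverse and implicit function theorems
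over $F$ \cite[Part II, Chapter III]{Se}.

The group $\mathbf H$ is smooth, its Lie algebra is
$\mathfrak g^{\sigma}$, and its identity component is reductive
\cite[A.8.10, A.8.12]{CGP}. The subgroup $ZH$ is closed, being
the inverse image under $g\mapsto\sigma(g)^{-1}g$ of the closed
subgroup $\{\sigma(z)^{-1}z\mid z\in Z\}$. It is unimodular
because $H$ is. Thus $ZH\backslash G$ has a $G$-invariant
measure.

\begin{Definition}
Let $(\pi,V)$ be an admissible complex representation of $G$. For
$\lambda\in(V^*)^H$ and $v\in V$, put
$$
\varphi_{\lambda,v}(g)=\langle\lambda,\pi(g)v\rangle
\quad(g\in G).
$$
We call $\pi$ {\it $(H,\lambda)$-relatively cuspidal} if for each
$v$ the support of $\varphi_{\lambda,v}$ lies in $ZHC$ for some
compact set $C$. We call $\pi$ {\it $H$-relatively cuspidal} if
$(V^*)^H\neq0$ and this holds for every $\lambda\in(V^*)^H$.
\end{Definition}

This is \cite[1.3]{KT} after the change of variable
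$g\mapsto g^{-1}$. The next proof uses two elementary facts. An
admissible unitary representation is a direct sum of irreducible
ones \cite[2.1.14]{C}. A positive quasi-character of $Z$ extends
uniquely to a positive quasi-character of $G$ \cite[5.2.5]{C}.

\begin{Proposition}\label{quotient}
A finitely generated admissible $H$-relatively cuspidal
representation $(\pi,V)$ has an irreducible $H$-relatively
cuspidal quotient.
\end{Proposition}
\begin{proof}
Take an open compact subgroup $K$ such that $V^K$ generates $V$.
The commutative algebra spanned by $\pi(Z)$ embeds in
$\mathrm{End}(V^K)$, so it has finite dimension. It therefore has
a common eigenvector $\lambda\ne0$ in $(V^*)^H$, say
$\lambda\circ\pi(z)=\omega(z)\lambda$. The quasi-character
$\omega$ is trivial on $Z\cap H$. Let $\chi$ be the positive
quasi-character of $G$ extending $|\omega|$. As
$z\sigma(z)\in Z\cap H$ for $z\in Z$, the product
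$\chi\cdot(\chi\circ\sigma)$ is trivial on $Z$, hence on $G$. So
$\chi$ is trivial on $H$, and
$$
(v,w)=\int_{ZH\backslash G}\varphi_{\lambda,v}(g)
\overline{\varphi_{\lambda,w}(g)}\,\chi(g)^{-2}\,dg
$$
is a well-defined positive semidefinite form, invariant under
$\chi^{-1}\pi$. Its radical
$V_0=\{v\mid\varphi_{\lambda,v}=0\}$ is killed by $\lambda$.
Hence $V/V_0$ is a direct sum of irreducible representations, and
$\lambda$ is non-zero on one of them. This summand is a
distinguished quotient of $V$. It is relatively cuspidal, since
each of its invariant forms pulls back to $V$.
\end{proof}

\section{Parabolic subgroups and contracting sequences}\label{S2}

Here we collect what we need about $G$ itself. The involution
plays no part in this section.

\subsection{}\label{parabolic}
Let $P=M\ltimes U$ and $P^-=M\ltimes U^-$ be opposite parabolic
subgroups, the case $P=G$ being allowed. Let $A_M$ be the maximal
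split central torus of $M$. We use the following facts
\cite[\S\S14, 20, 21]{B}.
\begin{enumerate}
\item Multiplication maps $U\times P^-$ homeomorphically onto an
open subset of $G$.
\item The parabolic subgroups opposite to $P$ are the
$uP^-u^{-1}$ with $u\in U$.
\item A parabolic subgroup is its own normalizer. It is
determined by its Lie algebra, since any two parabolic subgroups
share a maximal torus and each is determined by its roots.
\end{enumerate}

\subsection{}
A sequence $(s_n)$ in $A_M$ is called {\it $P$-contracting} if
$\alpha(s_n)\to0$ for every weight $\alpha$ of $A_M$ in
$\mathfrak u$. For $P=G$ this just means that $s_n\in Z$.
Conjugation by $s_n$ then shrinks bounded subsets of $U$ to $e$,
and conjugation by $s_n^{-1}$ does the same for $U^-$ (see
\cite[1.4.3]{C}). Thus
\begin{align}
s_nu_ns_n^{-1}&\to e\quad\text{if $(u_n)$ is bounded in $U$},
\label{contrU}\\
s_n^{-1}p_ns_n&\to e\quad\text{if $p_n\to e$ in $P^-$}.
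\label{contrP}
\end{align}

\subsection{}
Let $A$ be a maximal split torus of $G$. We assume the ordinary
Cartan decomposition in the weak form
$$
G=\Omega A\Omega\quad\text{for some compact subset }
\Omega\subset G.
$$
It follows from \cite[4.4.3]{BT} and the compactness of
$Z_G(A)/A$.

\begin{Lemma}\label{cartan}
Every sequence in $G$ has a subsequence of the form
$c_ns_n^2d_n$, where $(c_n)$ and $(d_n)$ converge and $(s_n)$ is
$P$-contracting for some parabolic subgroup $P=M\ltimes U$.
\end{Lemma}
\begin{proof}
The group $A$ is the product of a compact group and the lattice
$\Lambda=\{\mu(\varpi)\mid\mu\in X_*(A)\}$. Fix a basis $\Delta$
of the roots of $A$. After enlarging $\Omega$ and using the Weyl
group, we can write the given sequence as $c_na_nd_n$ with
$c_n,d_n\in\Omega$, $a_n\in\Lambda$ and
$\alpha(a_n)\in\{1,\varpi,\varpi^2,\dots\}$ for all
$\alpha\in\Delta$.

Pass to a subsequence such that $(c_n)$ and $(d_n)$ converge, the
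class of $a_n$ in the finite group $\Lambda/\Lambda^2$ is
constant, and for each $\alpha\in\Delta$ the sequence
$\alpha(a_n)$ is constant or tends to $0$. Let $I$ be the set of
those $\alpha$ for which it is constant, and $P=M\ltimes U$ the
standard parabolic subgroup attached to $I$. Write
$a_n=a_1s_n^2$ with $s_n=\mu_n(\varpi)$. Then $\mu_n$ is
orthogonal to $I$, so $s_n\in A_M$. Also $\alpha(s_n)\to0$ for
$\alpha\in\Delta\setminus I$, so $(s_n)$ is $P$-contracting.
Finally, absorb $a_1$ into $c_n$.
\end{proof}

\section{A relative Cartan decomposition for sequences}\label{S3}

We now prove Theorem B by studying sequences of conjugates of
$\sigma$.

\subsection{}
Form the semidirect product $\widehat G=G\sqcup G\sigma$, in
which $\sigma^2=e$ and $\sigma g\sigma=\sigma(g)$. It acts by
conjugation on $G$, on $\mathfrak g$ and on the set of parabolic
subgroups. For $g,g'\in G$ we have
\begin{equation}\label{coset}
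g^{-1}\sigma g=g'^{-1}\sigma g'\iff g\in Hg'.
\end{equation}
When $P$ is $\sigma$-split, we always take $P^-=\sigma(P)$ and
$M=P\cap\sigma(P)$.

\begin{Lemma}\label{root}
Let $\eta_n\to\eta$ be elements of order two in $\widehat G$. Let
$M$ be a Levi subgroup which is normalized by $\eta$ and contains
every $\eta\eta_n$. Then $\eta_n=r_n^{-1}\eta r_n$ for large $n$,
with $r_n\in M$ and $r_n\to e$.
\end{Lemma}
\begin{proof}
The squaring map of $M$ has differential $2\neq0$ at $e$, so it
is a homeomorphism between two neighborhoods of $e$. Hence
$\eta\eta_n=r_n^2$ for large $n$, with $r_n\to e$ in $M$. The
elements $\eta r_n\eta$ and $r_n^{-1}$ tend to $e$ and have the
same square $\eta_n\eta$, so they are equal for large $n$. Then
$r_n^{-1}\eta r_n=\eta r_n^2=\eta_n$.
\end{proof}

\begin{Theorem}\label{polar}
Every sequence $(g_n)$ in $G$ has a subsequence of the form
$h_ns_nk_n$, where $h_n\in H$, the sequence $(k_n)$ converges in
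$G$, and $(s_n)$ is $P$-contracting for some $\sigma$-split
parabolic subgroup $P$.
\end{Theorem}
\begin{proof}
Put $\theta_n=g_n^{-1}\sigma g_n$. We are free to pass to
subsequences. We may also multiply $(g_n)$ on the right by a
convergent sequence, which amounts to conjugating $(\theta_n)$ by
it. By Lemma \ref{cartan} we may assume that
$\sigma\theta_n=c_ns_n^2d_n$, with $(s_n)$ contracting for some
$P=M\ltimes U$. Replacing $\theta_n$ by $d_n\theta_nd_n^{-1}$, we
get
\begin{equation}\label{form}
\theta_n=\tau_ns_n^2,\qquad\text{where $(\tau_n)$ converges in }
G\sigma.
\end{equation}

{\it Step 1. The limit $\tau$ of $(\tau_n)$ carries $P$ to a
parabolic subgroup opposite to $P$.}
The relation $\theta_n^2=e$ gives
$s_n^2\tau_n=\tau_n^{-1}s_n^{-2}$. For $Y\in\mathfrak p^-$, the
sequence
$$
\Ad(s_n^2)\Ad(\tau_n)Y=\Ad(\tau_n^{-1})\Ad(s_n^{-2})Y
$$
is therefore bounded. Now $\Ad(s_n^2)$ preserves the
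decomposition $\mathfrak g=\mathfrak u^-\oplus\mathfrak p$, and
it acts on each weight space in $\mathfrak u^-$ by a scalar
tending to infinity. So the $\mathfrak u^-$-component of
$\Ad(\tau_n)Y$ tends to $0$. This shows that
$\Ad(\tau)\mathfrak p^-\subset\mathfrak p$. The dimensions agree,
so $\tau P^-\tau^{-1}=P$ by \ref{parabolic} (3). Hence
$\tau P\tau^{-1}$ is opposite to $P$.

{\it Step 2. We may assume that every $\theta_n$ exchanges $P$
and $P^-$.}
By \ref{parabolic} (2), $\tau P\tau^{-1}=uP^-u^{-1}$ with
$u\in U$. Since $\tau_n\tau^{-1}u\to u$, \ref{parabolic} (1)
shows that $\tau_n\tau^{-1}u\in u_nP^-$ for large $n$, with
$u_n\to u$ in $U$. Thus
$$
\theta_nP\theta_n^{-1}=\tau_nP\tau_n^{-1}=u_nP^-u_n^{-1}.
$$
Replace $\theta_n$ by
$$
u_n^{-1}\theta_nu_n
=\bigl(u_n^{-1}\tau_n\cdot s_n^2u_ns_n^{-2}\bigr)\,s_n^2.
$$
By \eqref{contrU}, this still has the form \eqref{form}, with a
new convergent sequence $(\tau_n)$. The new $\theta_n$ carries
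$P$ to $P^-$. Having order two, it also carries $P^-$ to $P$.

{\it Step 3. The sequence $\eta_n=s_n\theta_ns_n^{-1}$ is
bounded.}
By Step 2, $\theta_n$ normalizes $M$ and $A_M$. The element
$t_n=(\theta_ns_n\theta_n)s_n$ of $A_M$ commutes with $\theta_n$
and with $s_n$, hence with $\tau_n$. We have
$$
\eta_n=\theta_n(\theta_ns_n\theta_n)s_n^{-1}
=\theta_ns_n^{-2}t_n=\tau_nt_n.
$$
As $\eta_n^2=e$, the sequence $t_n^2=\tau_n^{-2}$ converges.
Since $A_M$ is a closed subgroup isomorphic to a power of
$F^{\times}$, the sequence $(t_n)$ is bounded, and so is
$(\eta_n)$.

{\it Step 4. Conclusion.}
Pass to a subsequence such that $\eta_n\to\eta$. By
\ref{parabolic} (3), the elements of $G\sigma$ exchanging $P$ and
$P^-$ form one coset of $M$. This closed set contains every
$\eta_n$, hence also $\eta$. Lemma \ref{root} now gives
$r_n\to e$ in $M$ with
$$
\theta_n=(r_ns_n)^{-1}\,\eta\,(r_ns_n)
$$
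for large $n$. In particular $\eta$ is $G$-conjugate to $\sigma$,
say $\eta=\gamma^{-1}\sigma\gamma$. Since $s_n$ is central in
$M$, \eqref{coset} yields
$$
g_n\in H\gamma r_ns_n=H(\gamma s_n\gamma^{-1})(\gamma r_n).
$$
The involution $\sigma$ exchanges $\gamma P\gamma^{-1}$ and
$\gamma P^-\gamma^{-1}$. So $\gamma P\gamma^{-1}$ is
$\sigma$-split, with $\sigma$-stable Levi subgroup
$\gamma M\gamma^{-1}$. The sequence $(\gamma s_n\gamma^{-1})$ is
contracting for it, and $(\gamma r_n)$ converges.
\end{proof}

\section{Distinction of Jacquet modules}\label{S4}

We show that a distinguished representation which is not
relatively cuspidal has a distinguished Jacquet module along a
proper $\sigma$-split parabolic subgroup.

\subsection{}\label{jacquet}
Let $(\pi,V)$ be admissible and $P=M\ltimes U$ parabolic. Let
$V(U)$ be the span of the vectors $\pi(u)v-v$ with $u\in U$ and
$v\in V$, and let $j_P:V\to V_P=V/V(U)$ be the projection. The
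group $M$ acts on $V_P$ by
$\pi_P(m)j_P(v)=\delta_P^{-1/2}(m)j_P(\pi(m)v)$, where $\delta_P$
is the modulus character. We assume the following basic facts
(see \cite[\S3]{C} or \cite[Chapter VI]{R}).
\begin{enumerate}
\item $V_P$ is admissible, and it is finitely generated if $V$
is.
\item $(V_P)_{M\cap Q}\simeq V_Q$ for a parabolic subgroup
$Q\subset P$ with Levi subgroup in $M$.
\item $\Hom_G(\pi,\Ind_P^G(\rho))\simeq\Hom_M(\pi_P,\rho)$ for
smooth $\rho$, the induction being normalized.
\end{enumerate}
If $P$ is $\sigma$-split, then
$\delta_P\circ\sigma=\delta_{P^-}=\delta_P^{-1}$ on $M$, so
$\delta_P$ is trivial on $M\cap H$. The $M\cap H$-invariant forms
on $V_P$ are thus the same as the $(M\cap H)U$-invariant forms on
$V$.

\begin{Lemma}\label{wave}
Let $\lambda\in(V^*)^H$, let $P=M\ltimes U$ be $\sigma$-split,
and let $(s_n)$ be $P$-contracting. For each $v\in V$ and
$x\in(M\cap H)U$, one has
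$$
\langle\lambda,\pi(s_nx)v\rangle=\langle\lambda,\pi(s_n)v\rangle
\quad\text{for large }n.
$$
\end{Lemma}
\begin{proof}
Elements of $M\cap H$ commute with $s_n$ and fix $\lambda$, so we
may assume that $x\in U$. Writing $X\in\mathfrak u$ as
$(X+\sigma X)-\sigma X$, we see that
$\mathfrak g=\mathfrak h+\mathfrak p^-$. So the product map
$H\times P^-\to G$ is a submersion at $(e,e)$. As
$s_nxs_n^{-1}\to e$, we can write $s_nxs_n^{-1}=h_np_n$ for large
$n$, with $h_n\in H$ and $p_n\to e$ in $P^-$. Then
$$
s_nx=h_n\,s_n\,(s_n^{-1}p_ns_n).
$$
The first factor fixes $\lambda$. By \eqref{contrP}, the last
factor fixes $v$ for large $n$.
\end{proof}

\begin{Proposition}\label{descent}
Let $\lambda\in(V^*)^H$, and suppose that $\pi$ is not
$(H,\lambda)$-relatively cuspidal. Then there is a proper
$\sigma$-split parabolic subgroup $P=M\ltimes U$ with the
following properties.

$(1)$ There are a $P$-contracting sequence $(s_n)$ and a vector
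$w\in V$ such that $\langle\lambda,\pi(s_n)w\rangle\ne0$ for all
$n$.

$(2)$ The Jacquet module $V_P$ is $M\cap H$-distinguished.
\end{Proposition}
\begin{proof}
(1) Exhaust $G$ by open compact sets
$C_1\subset C_2\subset\cdots$. By assumption there are $v\in V$
and $g_n\notin ZHC_n$ with
$\langle\lambda,\pi(g_n)v\rangle\neq0$. By Theorem \ref{polar} we
may assume that $g_n=h_ns_nk_n$, with $k_n\to k$. The $k_n$ all
lie in one $C_N$, so $s_n\notin Z$ for large $n$. Hence $P\ne G$.
Put $w=\pi(k)v$. For large $n$ we have $\pi(k_n)v=w$, and so
$\langle\lambda,\pi(s_n)w\rangle
=\langle\lambda,\pi(g_n)v\rangle\ne0$. Discard the finitely many
other terms.

(2) The sequence in (1) is not eventually zero. So there is a
linear form $\ell$ on the space of all complex sequences which
kills the eventually zero sequences but not this one. The linear
form
$$
v'\mapsto\ell\bigl((\langle\lambda,\pi(s_n)v'\rangle)_n\bigr)
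$$
on $V$ is non-zero at $w$, and it is $(M\cap H)U$-invariant by
Lemma \ref{wave}.
\end{proof}

\section{The subrepresentation theorem}\label{S5}

Theorem A follows by applying Propositions \ref{descent} and
\ref{quotient} to a single Jacquet module.

\begin{Theorem}\label{main}
Every irreducible admissible $H$-distinguished representation
$(\pi,V)$ of $G$ embeds in $\Ind_P^G(\rho)$ for some
$\sigma$-split parabolic subgroup $P=M\ltimes U$ and some
irreducible $M\cap H$-relatively cuspidal representation $\rho$
of $M$.
\end{Theorem}
\begin{proof}
Consider the $\sigma$-split parabolic subgroups $P=M\ltimes U$
for which $V_P$ is $M\cap H$-distinguished. The group $G$ is one
of them. Choose one of least dimension. The $M$-module $V_P$ is
admissible and finitely generated.

Suppose that $V_P$ is not $M\cap H$-relatively cuspidal. By
Proposition \ref{descent} for $(M,\sigma)$, there is a proper
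$\sigma$-split parabolic subgroup $Q'$ of $M$, with Levi subgroup
$L=Q'\cap\sigma(Q')$, such that $(V_P)_{Q'}$ is
$L\cap H$-distinguished. The parabolic subgroup $Q=Q'U$ of $G$ is
opposite to $\sigma(Q)=\sigma(Q')U^-$, with common Levi subgroup
$L$. Moreover $V_Q\simeq(V_P)_{Q'}$. As $Q\subsetneq P$, this
contradicts the choice of $P$.

So $V_P$ is $M\cap H$-relatively cuspidal. By Proposition
\ref{quotient}, it has an irreducible $M\cap H$-relatively
cuspidal quotient $\rho$. By \ref{jacquet} (3) there is a
non-zero $G$-morphism $\pi\to\Ind_P^G(\rho)$, and it is injective
because $\pi$ is irreducible.
\end{proof}

\section{The criterion for relative cuspidality}\label{S6}

The proof of Theorem A is now complete. In this supplement we
obtain the mapping $r_P$ from Lemma \ref{wave} by running a
linear recurrence backwards, and we deduce
\cite[Theorems 6.2 and 6.9]{KT}.

\subsection{}
Let $(\pi,V)$ be admissible, $\lambda\in(V^*)^H$, and
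$P=M\ltimes U$ a $\sigma$-split parabolic subgroup. Choose
$a\in A_M$ such that $(a^m)_{m\geqq0}$ is $P$-contracting, and
replace it by $a\sigma(a)^{-1}$. This preserves the contracting
property and gives $\sigma(a)=a^{-1}$.

Let $T$ be the shift operator, $(Tf)(m)=f(m+1)$. Call
$f:\mathbb Z\to\mathbb C$ {\it recurrent} if $q(T)f=0$ for some
polynomial $q$ with $q(0)\ne0$. The recurrent functions form a
vector space, and each is determined by its values at large $m$.

\begin{Proposition}\label{rP}
There is a unique linear form $r_P(\lambda)$ on $V_P$ such that,
for each $v\in V$ and each $P$-contracting sequence $(s_n)$,
\begin{equation}\label{asymp}
\langle\lambda,\pi(s_n)v\rangle
=\langle r_P(\lambda),j_P(\pi(s_n)v)\rangle
\quad\text{for large }n.
\end{equation}
It is $M\cap H$-invariant, and it is already determined by the
case $s_n=a^n$.
\end{Proposition}
\begin{proof}
Let $v\in V$. As $V_P$ is admissible and $a$ is central in $M$,
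there is a polynomial $q$ with $q(0)\ne0$ such that
$w=q(\pi(a))v$ lies in $V(U)$. By Lemma \ref{wave},
$\langle\lambda,\pi(a^m)w\rangle=0$ for large $m$. So there is a
unique recurrent function $f_v$ with
$f_v(m)=\langle\lambda,\pi(a^m)v\rangle$ for large $m$. The map
$v\mapsto f_v$ is linear and satisfies $f_{\pi(a)v}=Tf_v$. It is
$(M\cap H)U$-invariant by Lemma \ref{wave}. Hence
$$
\langle r_P(\lambda),j_P(v)\rangle=f_v(0)
$$
defines an $M\cap H$-invariant form satisfying \eqref{asymp} for
$s_n=a^n$. If $\mu\in V_P^*$ also satisfies \eqref{asymp} for
$s_n=a^n$, then the recurrent function
$m\mapsto\langle\mu,j_P(\pi(a^m)v)\rangle$ equals $f_v$. So
$\mu=r_P(\lambda)$.

Now let $(s_n)$ be any $P$-contracting sequence. There is an
$n_0$ such that $\langle\lambda,\pi(a^ms_n)w\rangle=0$ for all
$n\geqq n_0$ and $m\geqq0$. Otherwise some $P$-contracting
sequence $(a^{m_i}s_{n_i})_i$ would contradict Lemma \ref{wave}.
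For $n\geqq n_0$, the sequence
$$
m\mapsto\langle\lambda-r_P(\lambda)\circ j_P,\,
\pi(a^m)\pi(s_n)v\rangle\quad(m\geqq0)
$$
is thus killed by $q(T)$. It vanishes for large $m$ by the case
already treated. Since $q(0)\ne0$, it vanishes at $m=0$.
\end{proof}

The form constructed in \cite{KT} satisfies \eqref{asymp} for
$s_n=a^n$ by \cite[5.5 (1)]{KT}, so the two uses of the symbol
$r_P$ agree.

\begin{Theorem}
An admissible representation $(\pi,V)$ is
$(H,\lambda)$-relatively cuspidal if and only if $r_P(\lambda)=0$
for every proper $\sigma$-split parabolic subgroup $P$. In
particular, if $\pi$ is $H$-distinguished, it is $H$-relatively
cuspidal exactly when $r_P$ vanishes on $(V^*)^H$ for all such
$P$.
\end{Theorem}
\begin{proof}
If $\pi$ is not $(H,\lambda)$-relatively cuspidal, Proposition
\ref{descent} (1) and \eqref{asymp} give a proper $P$ with
$r_P(\lambda)\ne0$.

Conversely, let $P$ be proper and $C\subset G$ compact. If
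$a^m\in ZHC$, then $a^{2m}=\sigma(a^m)^{-1}a^m$ lies in
$Z\sigma(C)^{-1}C$, a set on which $\Ad$ is bounded. But
$\Ad(a^{2m})$ tends to infinity on $\mathfrak u^-\ne0$. So
$a^m\notin ZHC$ for large $m$. If $\pi$ is
$(H,\lambda)$-relatively cuspidal, it follows that $f_v=0$ for
every $v$, and hence $r_P(\lambda)=0$.
\end{proof}

\end{document}
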